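\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{corollaryi}[theoremi]{Corollary}
\newtheorem{propositioni}[theoremi]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Cov}{\mathsf{Cov}}
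\DeclareMathOperator{\At}{\mathsf{At}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Tur\'an numbers and atoms of Bruhat intervals]{Tur\'an numbers and atoms of Bruhat intervals\\ in finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orner and Ekedahl introduced the largest number $M(r)$ of atoms of a Bruhat interval of length $r$ in a finite Coxeter group. We determine $M(r)$ for every $r\geq 10^4$: it is the maximum over $k\geq 3$ of the number of edges of the $k$-partite Tur\'an graph on $r+3-k$ vertices, and it is attained in type D. In particular $M(r)=r^2/2-\sqrt2\,r^{3/2}+O(r)$. The proof rests on lower bounds for the torus complexity of a Richardson variety in terms of the atoms of its interval. We also show that the maximal number of Bruhat covers of an element of a simply-laced Weyl group is the number of positive roots of odd height. As an application, we find the largest linear coefficient of a Kazhdan--Lusztig polynomial of such a group.
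\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper studies how widely the Bruhat order of a finite Coxeter group can branch. We treat two extremal problems: in the first the length of an interval is fixed and the group varies, and in the second the group is fixed.

\subsection{Background}
Let $[u,v]$ be a Bruhat interval in a finite Coxeter group $W$. Its \emph{length} is $\ell(v)-\ell(u)$, and its \emph{atoms} are its elements of length $\ell(u)+1$. Coatoms are defined dually, and multiplication by the longest element interchanges the two notions.

Dyer \cite{Dy1} proved that an interval of length $r$ can always be realized in a finite Coxeter group of rank at most $r$, and that only finitely many posets arise for each $r$. Hence the number
\[
M(r):=\max\{\text{number of atoms of }[u,v] \mid W \text{ finite},\ u\leq v\text{ in }W,\ \ell(v)-\ell(u)=r\}
\]
is well-defined. Bj\"orner and Ekedahl \cite[Section 7]{BE} introduced this function in order to prove that the rank numbers of a long lower interval decrease near its top. Short intervals have been studied by classification, see \cite{Hul,Akh}. For general $r$, Dyer's theorem gives a quadratic upper bound for $M(r)$, and the symmetric groups give the lower bound $\lfloor (r+1)^2/4\rfloor$. To our knowledge, even the asymptotic behaviour of $M(r)$ has not been determined.

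For a fixed group $W$, let $D(W)$ be the maximal number of elements covering a single element. Adin and Roichman \cite{AR} deduced $D(S_n)=\lfloor n^2/4\rfloor$ from Mantel's theorem, and Seeman \cite{See} proved $D(W)=\lfloor n^2/2\rfloor$ in type $B_n$ with $n\geq2$. Further results on atoms and coatoms in type A are in \cite{Tsu}, and a bound for affine groups is in \cite{BG}. We do not know of a determination of $D(W)$ in types D and E.

\subsection{Main results}
Let $t_k(n)$ be the \emph{Tur\'an number}, that is, the largest number of edges of a $k$-partite graph on $n$ vertices. Put
\[
\tau(r):=\max_{3\leq k\leq r+2}t_k(r+3-k).
\]
Our first result gives the exact value of the Bj\"orner--Ekedahl function for all large $r$.

\begin{theoremi}[= Theorem \ref{thm:main}]\label{thmA}
For every $r\geq 10^4$ we have $M(r)=\tau(r)$, and this value is attained in a Weyl group of type D. In particular,
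\[
M(r)=\tfrac12r^2-\sqrt2\,r^{3/2}+O(r).
\]
\end{theoremi}

Some restriction on $r$ is necessary (Example \ref{ex:small}). We have not optimized the constant $10^4$, and we do not determine $M(r)$ below it. The second result gives a single formula for $D(W)$ in all simply-laced types.

\begin{theoremi}[= Theorem \ref{thm:degree}]\label{thmB}
Let $W$ be an irreducible simply-laced Weyl group. Then $D(W)$ is the number of positive roots of odd height:
\[
\begin{array}{c|ccccc}
\text{type}&A_n&D_n&E_6&E_7&E_8\\ \hline
D(W)&\lfloor (n+1)^2/4\rfloor&\lfloor n^2/2\rfloor&20&35&64
\end{array}
\]
\end{theoremi}

Both theorems have consequences for the Kazhdan--Lusztig polynomials $P_{u,v}(q)$. In type A, part (1) below follows from \cite{AR} and is not new.

\begin{corollaryi}[= Corollary \ref{cor:KL}]\label{corC}
The following hold for the coefficient of $q$ in $P_{u,v}(q)$.
\begin{enumerate}
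\item In an irreducible simply-laced Weyl group, its maximum is the number of positive roots of odd height at least $3$.
\item Over all intervals of length $r$ in finite Coxeter groups, its maximum is $\frac12r^2-\sqrt2\,r^{3/2}+O(r)$.
\end{enumerate}
\end{corollaryi}

The main difficulty in Theorem \ref{thmA} is the upper bound. Every atom of $[u,v]$ is labelled by a root, and the length of $[u,v]$ is at least the rank of these roots plus the \emph{complexity} $c(u,v)$ of the torus action on the Richardson variety. We develop a method to bound the complexity from below, by following the weights of minuscule representations along a reduced expression of $v$. It gives the following, where $e_{-a}=-e_a$.

\begin{propositioni}[see Propositions \ref{prop:paths} and \ref{prop:clique}]\label{propD}
Let $[u,v]$ be an interval in type $C_n$ or $D_n$, and let $S$ be the set of labels of its atoms.
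\begin{enumerate}
\item If $a$ is fixed and $S$ contains both $e_a+e_b$ and $e_a-e_b$ for $m$ values of $|b|\neq|a|$, then $m\leq 2c(u,v)+2$.
\item If $k\geq4$, the numbers $|a_1|,\dots,|a_k|$ are distinct, and $S$ contains $e_{a_i}+e_{a_j}$ for all $i\neq j$, then $k\leq c(u,v)+3$.
\end{enumerate}
\end{propositioni}

A more general form of (1) shows that a very dense set of labels consists of roots $e_a+e_b$ after a change of signs. Then (2) allows us to apply Tur\'an's theorem.

\subsection{Organization}
Section \ref{sec:2} collects facts on the labels of atoms and constructs the extremal intervals. Section \ref{sec:3} contains the general results on complexity. In Section \ref{sec:4} we apply them in types C and D, and prove Proposition \ref{propD} and Theorem \ref{thmA}. Theorem \ref{thmB} and Corollary \ref{corC} are proved in Section \ref{sec:5}.

\subsection{Conventions and notation}
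Root systems are finite, reduced and crystallographic, and varieties are defined over $\C$. The rank of a set of vectors is the dimension of its span. We write $[n]=\{1,\dots,n\}$, and $\chi(H)$ is the chromatic number of a graph $H$. In type $D_n$ we use the simple roots $e_1+e_2$ and $e_{i+1}-e_i$ for $1\leq i<n$. We refer to \cite{BB} for the Bruhat order.

\section{Preliminaries on root systems}\label{sec:2}
In this section we attach roots to the atoms of an interval and prove the lower bounds in our theorems. \emph{In Sections \ref{sec:2} and \ref{sec:3}, we use the following notation:}
\begin{itemize}
\item $\Phi$ is a root system with positive roots $\Phi^+$ and Weyl group $W$.
\item $t_\ga$ is the reflection in a root $\ga$, and $s_\al=t_\al$ if $\al$ is simple.
\item $N(u):=\Phi^+\cap u\Phi^+$ for $u\in W$.
\end{itemize}

\subsection{Cover roots}
For $\ga\in\Phi^+$, we have $t_\ga u>u$ if and only if $\ga\in N(u)$.

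\begin{definition}
For $u\leq v$ in $W$, we put
\[
\Cov(u):=\{\ga\in\Phi^+\mid \ell(t_\ga u)=\ell(u)+1\},\qquad
\At(u,v):=\{\ga\in\Cov(u)\mid t_\ga u\leq v\}.
\]
\end{definition}

The map $\ga\mapsto t_\ga u$ is a bijection from $\At(u,v)$ to the set of atoms of $[u,v]$. We need the fact that roots in $\Cov(u)$ are indecomposable in $N(u)$.

\begin{proposition}[{\cite[Section 2.3]{Eno}}]\label{prop:extremal}
Let $\ga\in\Cov(u)$, and suppose that $\ga=\sum_{\be\in N(u)}a_\be\be$ with real numbers $a_\be\geq0$. Then $a_\be=0$ for all $\be\neq\ga$.
\end{proposition}

In \cite{Eno} this is stated for the inversions and the lower covers of an element $w$. We have applied it to $w=uw_0$, where $w_0$ is the longest element. See \cite{Dy2} for earlier work on these cones.

We also use the \emph{lifting property} \cite[Proposition 2.2.7]{BB} in the following form. If $x\leq y$ and $s$ is a simple reflection with $sy<y$, then $\min(x,sx)\leq sy$ and $\max(x,sx)\leq y$.

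\subsection{Intervals with many atoms}
Our examples start at the longest element of a maximal parabolic subgroup. The next lemma is a simple form of the relation between double cosets and projected Richardson varieties, for which we refer to \cite{HL}.

\begin{lemma}\label{lem:cone}
Let $\al$ be a simple root, $W_J$ the subgroup generated by the simple reflections other than $s_\al$, and $w_J$ its longest element.
\begin{enumerate}
\item We have $W_J\al\subset\Cov(w_J)$.
\item For $x\leq a$ in $W_J$, there is $v\geq w_J$ such that $\ell(v)-\ell(w_J)\leq\ell(a)-\ell(x)+1$ and $y\al\in\At(w_J,v)$ for all $y\in[x,a]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $y\in W_J$. The root $y\al$ has coefficient $1$ at $\al$, so it lies in $N(w_J)$ and $t_{y\al}w_J>w_J$. On the other hand, $t_{y\al}w_J=y\cdot s_\al\cdot y^{-1}w_J$ has length at most $\ell(y)+1+\ell(y^{-1}w_J)=\ell(w_J)+1$.

(2) Concatenate reduced expressions of $a$, $s_\al$ and $x^{-1}w_J$, and let $v$ be the Demazure product of this word. Thus $v$ is the greatest element among the products of its subwords, and $\ell(v)\leq\ell(a)+1+\ell(w_J)-\ell(x)$. If $x\leq y\leq a$, then $y^{-1}w_J\leq x^{-1}w_J$. Hence $y\cdot s_\al\cdot y^{-1}w_J$ is the product of a subword, and it is below $v$.
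\end{proof}

The intervals of $S_n$ used below correspond to positroids of rank two, see \cite{KLS}. We construct them directly.

\begin{proposition}\label{prop:lower}
Let $3\leq k\leq n$ and $n\geq4$. The Weyl group of type $D_n$ has an interval of length $n+k-3$ with at least $t_k(n)$ atoms.
\end{proposition}
\begin{proof}
For $x\leq a$ in $S_n$, let $H(x,a)$ be the graph on $[n]$ with edges $\{y(1),y(2)\}$ for $y\in[x,a]$.

\textbf{(Claim)}: \emph{Let $H$ be a complete $k$-partite graph on $n$ vertices with non-empty parts. Then there are $x\leq a$ in $S_n$ such that $\ell(a)-\ell(x)=n+k-4$ and $H(x,a)$ contains a copy of $H$.}

If $n=k$, take $x=e$ and let $a$ have one-line notation $(k-1,k,1,\dots,k-2)$. Then $\ell(a)=2k-4$ and $H(x,a)$ is complete. By induction on $n$, it now suffices to duplicate a given vertex $i$ of $H(x,a)$ while increasing the length by one.

Write $s_j=(j\ j+1)$ and $\sigma=s_{i+1}\cdots s_n\in S_{n+1}$. This is the shortest element of $\sigma S_n$, so $y\mapsto\sigma y$ preserves the order and shifts lengths by a constant. Since $\sigma y(n+1)=i+1$, we have $\sigma y<s_i\sigma y$ for all $y\in S_n$. Hence the lifting property gives
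\[
\sigma x\leq\sigma y<s_i\sigma y\leq s_i\sigma a\qquad(y\in[x,a]).
\]
So $H(\sigma x,s_i\sigma a)$ contains the graph $\sigma H(x,a)$, in which $i+1$ is isolated, and also its image under $s_i$. This proves the claim.

Choose $H$ with $t_k(n)$ edges, and apply Lemma \ref{lem:cone} with $\al=e_1+e_2$ and $W_J=S_n$. As $y\al=e_{y(1)}+e_{y(2)}$, we get an interval $[w_J,v]$ of length at most $n+k-3$ with at least $t_k(n)$ atoms. Since $\ell(w_0)-\ell(w_J)=\binom n2\geq n+k-3$, we can enlarge $v$ until the length is exactly $n+k-3$.
\end{proof}

\begin{example}\label{ex:small}
Let $\al$ be the central node of $D_4$. Lemma \ref{lem:cone} with $x=e$ and $a=w_J$ gives $M(4)\geq8$, whereas $\tau(4)=5$. For the branch node of $E_8$, the group $W_J=S_2\times S_3\times S_5$ has an orbit $W_J\al$ of size $30$, and the minimal coset representatives for its stabilizer form an interval of length $1+2+4$. This gives $M(8)\geq30$, whereas $\tau(8)=21$.
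\end{example}

\subsection{Tur\'an numbers}
Tur\'an's theorem says that a graph on $n$ vertices without a clique of size $k+1$ has at most $t_k(n)$ edges. We recall the standard estimates
\begin{equation}\label{eq:turan}
\Bigl(1-\frac1k\Bigr)\frac{n^2}2-\frac k8\leq t_k(n)\leq\Bigl(1-\frac1k\Bigr)\frac{n^2}2,
\qquad t_k(n+1)-t_k(n)=n-\Bigl\lfloor\frac nk\Bigr\rfloor .
\end{equation}

\begin{lemma}\label{lem:tau}
The function $\tau$ has the following properties.
\begin{enumerate}
\item $\tau(r)\leq r^2/2$, and $\tau(r)=\frac12r^2-\sqrt2\,r^{3/2}+O(r)$.
\item $\tau(r)\geq0.45\,r(r+1)$ for $r\geq700$, and $\tau(r)\geq0.45\,r(r+1)+270000$ for $r\geq4000$.
\item $\tau(r+1)-\tau(r)\geq0.9\,(r+1)$ for $r\geq700$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first assertion follows from \eqref{eq:turan}. For $k\leq2\sqrt r$, we have
\[
t_k(r+3-k)=\frac{r^2}2-\frac{r^2}{2k}-rk+O(r),
\]
and the minimum of $r^2/(2k)+rk$ over these integers $k$ is $\sqrt2\,r^{3/2}+O(r)$. For $k>2\sqrt r$, the left hand side is at most $r^2/2-2r^{3/2}+O(r)$.

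(2) Taking $k=20$, we get $\tau(r)-0.45\,r(r+1)\geq0.025\,r^2-16.6\,r+134$. The right hand side increases for $r\geq700$, is positive at $700$, and exceeds $270000$ at $4000$.

(3) Write $\tau(r)=t_k(n)$ with $n=r+3-k\leq r$. By \eqref{eq:turan} and (2),
\[
\tau(r+1)-\tau(r)\geq t_k(n+1)-t_k(n)\geq\Bigl(1-\frac1k\Bigr)n\geq\frac{2\tau(r)}n\geq0.9\,(r+1).\qedhere
\]
\end{proof}

\section{Complexity of a Bruhat interval}\label{sec:3}
In this section we show that certain configurations of weights force an interval to be much longer than the rank of its atoms. Let $G\supset B\supset T$ be the simply connected semisimple group of $\Phi$, with a Borel subgroup and a maximal torus. We write $B^-$ for the opposite Borel subgroup and $U_\ga$ for the root subgroups.

\subsection{Basic definitions}
For an irreducible $T$-variety $Y$, let $E(Y)$ be the real span of the weights of the $T$-eigenfunctions in $\C(Y)$. Its dimension is that of a general $T$-orbit. By Rosenlicht's theorem, the \emph{complexity}
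\[
c(Y):=\dim Y-\dim E(Y)
\]
is the transcendence degree of $\C(Y)^T$. Therefore a dominant equivariant morphism $Y\to Y'$ gives $E(Y')\subset E(Y)$ and $c(Y')\leq c(Y)$. If moreover $\dim Y=\dim Y'$, these two relations force $E(Y)=E(Y')$.

For $u\leq v$, put $X_v=\overline{BvB/B}$ and $C^u=B^-uB/B$. The \emph{Richardson variety} $R_{u,v}=\overline{C^u}\cap X_v$ is irreducible of dimension $\ell(v)-\ell(u)$, see \cite{Ric}. Its $T$-fixed points are the $zB$ with $z\in[u,v]$, and $C^u\cap X_v$ is a dense open subset of it.

\begin{definition}
We put $E(u,v):=E(R_{u,v})$ and $c(u,v):=c(R_{u,v})$. For a dominant weight $\om$, we put $\Sigma_\om(u,v):=\{z\om\mid z\in[u,v]\}$.
\end{definition}

The invariant $c(u,v)$ was studied in \cite{TW,GH}, where the following facts can essentially be found.

\begin{lemma}\label{lem:span}
The space $E(u,v)$ contains all differences of elements of $\Sigma_\om(u,v)$, and it is spanned by them if $\om$ is regular. In particular,
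\[
\rank\At(u,v)+c(u,v)\leq\ell(v)-\ell(u).
\]
\end{lemma}
\begin{proof}
Map $G/B$ to the projective space of the simple module of highest weight $\om$, with coordinates dual to a weight basis. For $z\in[u,v]$, the coordinate belonging to $z\om$ is non-zero at $zB$. Ratios of these coordinates give the first assertion.

If $\om$ is regular, the map is an embedding. Then $E(u,v)$ is spanned by the differences of the weights whose coordinates do not vanish on $R_{u,v}$. Each vertex of the convex hull of these weights is the weight of a $T$-fixed point of $R_{u,v}$, namely of the limit of a general point along a suitable one-parameter subgroup. This gives the second assertion. Finally, $t_\ga u\om-u\om$ is a non-zero multiple of $\ga$ for regular $\om$, so $\At(u,v)\subset E(u,v)$.
\end{proof}

\subsection{Passing to smaller intervals}
We need two reductions. The first one is a step of the parametrization of Richardson varieties in \cite{Deo,MR}. Recall that a dominant weight $\om$ is \emph{minuscule} if $\la\om,\ga^\vee\ra\in\{-1,0,1\}$ for all $\ga\in\Phi$.

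\begin{lemma}\label{lem:step}
Let $u\leq v$, and let $s=s_\al$ be a simple reflection with $sv<v$.
\begin{enumerate}
\item If $u\not\leq sv$, then $su<u$ and $[u,v]=s[su,sv]$. Hence $c(u,v)=c(su,sv)$, and $\Sigma_\om(u,v)=s\Sigma_\om(su,sv)$ for every $\om$.
\item If $u\leq sv$, then $c(u,v)=c(u,sv)+1$ if $\al\in E(u,sv)$, and $c(u,v)=c(u,sv)$ otherwise. Moreover, if $\om$ is minuscule and $\mu\in\Sigma_\om(u,v)\setminus\Sigma_\om(u,sv)$, then
\[
\la\mu,\al^\vee\ra=-1\quad\text{and}\quad\mu+\al\in\Sigma_\om(u,sv).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We use the lifting property repeatedly. If $z\in[u,v]$ and $sz>z$, then $u\leq z\leq sv$, which is excluded. So $sz<z$ for all $z\in[u,v]$, and then $su\leq sz\leq sv$. Conversely, let $z\in[su,sv]$. If $sz<z$, then again $u\leq z\leq sv$. So $sz>z$, and $u\leq sz\leq v$. Thus $[u,v]=s[su,sv]$, and Lemma \ref{lem:span} gives $E(u,v)=sE(su,sv)$.

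(2) Both $\overline{C^u}$ and $X_v$ are stable under $U_{-\al}$, so the action gives a $T$-equivariant morphism
\[
U_{-\al}\times R_{u,sv}\longrightarrow R_{u,v}.
\]
The closure of its image contains $R_{u,sv}$. It also contains the point $vB$, which lies in the closure of $U_{-\al}svB/B$. Hence the morphism is dominant. Source and target have the same dimension, so $E(u,v)=E(u,sv)+\R\al$. This gives the assertion on $c(u,v)$.

Let $\om$ be minuscule. The simple module of highest weight $\om$ has one-dimensional weight spaces, with coordinates $p_\mu$ for $\mu\in W\om$. The coordinate $p_\mu$ is not identically zero on a Richardson variety $R_{x,y}$ if and only if $\mu\in\Sigma_\om(x,y)$. Indeed, if it is not, then the image of $R_{x,y}$ contains the line of weight $\mu$, since $\mu$ is a vertex of the weight polytope. The fibre of $R_{x,y}$ over this point then contains a $T$-fixed point. The converse is clear.

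Now $U_{-\al}$ fixes $p_\mu$ unless $\la\mu,\al^\vee\ra=-1$, in which case it adds multiples of $p_{\mu+\al}$ to $p_\mu$. The last assertion therefore follows from dominance.
\end{proof}

The second reduction passes to a face of the cone spanned by $N(u)$. Its proof uses the fixed point description of the pattern map in \cite{BiBr}; compare also the faces of Bruhat interval polytopes in \cite{TW}.

\begin{lemma}\label{lem:face}
Let $u\leq v$, and let $\varphi$ be a rational coweight with $(\varphi,\ga)\geq0$ for all $\ga\in N(u)$. Put $\Phi'=\Phi\cap\varphi^\perp$, with positive system $\Phi'^+=\Phi'\cap\Phi^+$ and Weyl group $W'$. Define $u'\in W'$ by $u'\Phi'^+=\Phi'\cap u\Phi^+$. Then there is $v'\geq u'$ in $W'$ such that
\[
c(u',v')\leq c(u,v)\quad\text{and}\quad t_\ga u'\in[u',v']\ \text{ for all }\ga\in\At(u,v)\cap\Phi'.
\]
\end{lemma}
\begin{proof}
After rescaling, $\varphi$ is a one-parameter subgroup of $T$. Let $L$ be its centralizer and $B_L=L\cap B$. The orbit $LuB/B$ is isomorphic to $L/B_L$, in such a way that $wuB$ corresponds to $wu'B_L$ for $w\in W'$.

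The cell $C^u$ is $T$-equivariantly isomorphic to $\prod_{\ga\in N(u)}U_{-\ga}$. By the assumption on $\varphi$, the limit of $\varphi(t)$ as $t\to\infty$ is a $T$-equivariant retraction of $C^u$ onto its $\varphi$-fixed locus. This locus is the opposite cell $C^{u'}$ of $L/B_L$. The retraction maps the closed irreducible subset $Y=C^u\cap X_v$ of $C^u$ onto $Y^\varphi=C^{u'}\cap X_v$. Hence $Y^\varphi$ is irreducible and $c(Y^\varphi)\leq c(u,v)$.

The intersection of $X_v$ with $LuB/B$ is closed and $B_L$-stable, so it is a union of Schubert varieties of $L/B_L$. By irreducibility, $Y^\varphi$ is the intersection of $C^{u'}$ with one of them, say $X_{v'}$. Thus the closure of $Y^\varphi$ is $R_{u',v'}$, and $c(u',v')\leq c(u,v)$. If $\ga\in\At(u,v)\cap\Phi'$, then the curve $U_{-\ga}uB/B$ lies in $Y^\varphi$, and its closure contains $t_\ga uB$. Hence $t_\ga u'\in[u',v']$.
\end{proof}

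\subsection{Minuscule weights versus complexity}
We apply Lemma \ref{lem:step} first to the natural representation and then to a spin representation.

\begin{proposition}\label{prop:vector}
Let $\Phi$ be of type A, C or D, and let $\om$ and $\om^*$ be the highest weights of the natural representation and of its dual. Then the set
\[
\Pi(u,v):=\Sigma_\om(u,v)\cap\bigl(-\Sigma_{\om^*}(u,v)\bigr)
\]
has at most $4c(u,v)+4$ elements.
\end{proposition}
\begin{proof}
Both weights are minuscule. We use induction on $\ell(v)$, the case $u=v$ being clear. Choose $s=s_\al$ with $sv<v$. If $u\not\leq sv$, we are done by Lemma \ref{lem:step}(1). Assume $u\leq sv$, and put
\[
\Sigma=\Sigma_\om(u,sv),\qquad\Sigma^*=\Sigma_{\om^*}(u,sv),\qquad\Pi'=\Pi(u,sv).
\]
Since $c(u,v)\geq c(u,sv)$, we may assume that there is $\mu\in\Pi(u,v)\setminus\Pi'$.

Suppose that $\mu\notin\Sigma$. By Lemma \ref{lem:step}(2), we have $\la\mu,\al^\vee\ra=-1$ and $\mu+\al\in\Sigma$. As $\la-\mu,\al^\vee\ra=1$, the same lemma gives $-\mu\in\Sigma^*$. Symmetrically, if $-\mu\notin\Sigma^*$, then $\la\mu,\al^\vee\ra=1$, $-\mu+\al\in\Sigma^*$ and $\mu\in\Sigma$. In both cases $\mu$ is not orthogonal to $\al$, and
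\[
\al=\sigma+\sigma^*\qquad\text{for some }\sigma\in\Sigma,\ \sigma^*\in\Sigma^*.
\]
At most four weights of the natural representation are not orthogonal to $\al$, so $\#\Pi(u,v)\leq\#\Pi'+4$. If $\Pi'$ is empty, we are done. Otherwise take $\nu\in\Pi'$. By Lemma \ref{lem:span},
\[
\al=(\sigma-\nu)+(\sigma^*-(-\nu))\in E(u,sv).
\]
Hence $c(u,v)=c(u,sv)+1$, and the induction hypothesis applies.
\end{proof}

\begin{proposition}\label{prop:spin}
Let $\Phi$ be of type $D_k$, and put $\om=\frac12(e_1+\dots+e_k)$. Let $u\leq v$ with $u\om=\om$, that is, $u\in S_k$. Let $K(u,v)$ be the graph on $[k]$ in which $a\neq b$ are adjacent when $\om-e_a-e_b\in\Sigma_\om(u,v)$. Then
\[
\chi(K(u,v))\leq c(u,v)+3.
\]
\end{proposition}
\begin{proof}
We use induction on $\ell(v)$. If $u=v$, there are no edges. Otherwise choose $s=s_\al$ with $sv<v$. If $u\not\leq sv$, then $su<u$, so $s\in S_k$. By Lemma \ref{lem:step}(1), the graphs $K(u,v)$ and $K(su,sv)$ are isomorphic, and we are done.

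Assume $u\leq sv$, and put $K=K(u,v)$ and $K'=K(u,sv)$. Lemma \ref{lem:step}(2) describes the edges of $K$ which are not in $K'$.
\begin{itemize}
\item If $\al=e_j-e_i$ with $j=i+1$, each new edge joins $j$ to a neighbour of $i$ in $K'$.
\item If $\al=e_1+e_2$, the only possible new edge joins $j:=2$ to $i:=1$.
\end{itemize}
All new edges contain $j$, so $\chi(K)\leq\chi(K')+1$. This settles the case $\al\in E(u,sv)$. In the case $\al\notin E(u,sv)$, it suffices to prove $\chi(K)\leq\max(\chi(K'),3)$.

Suppose first that $i$ and $j$ lie in different components of $K'$. Take a proper colouring of $K'$ with $\max(\chi(K'),2)$ available colours, and permute the colours on the component of $j$. We can arrange that $i$ and $j$ have the same colour if $\al=e_j-e_i$, and different colours if $\al=e_1+e_2$. The result is a proper colouring of $K$.

Suppose next that $i$ and $j$ lie in the same component $C$. Since $\om\in\Sigma_\om(u,sv)$, the space $E(u,sv)$ contains $e_a+e_b$ for every edge $\{a,b\}$ of $K'$. If $C$ had an odd cycle, this space would contain all $e_a$ with $a\in C$, and hence $\al$. So $C$ is bipartite. The new edges lie inside $C$, and we may give $j$ a third colour.
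\end{proof}

\section{Bruhat intervals in types C and D}\label{sec:4}
In this section we encode the atoms of an interval by a directed graph, and we determine its shape when it is dense.

\subsection{Notation and preliminary results}
\emph{Until the end of Section \ref{sec:dense}, we fix the following:}
\begin{itemize}
\item $\Phi$ is of type $C_n$ or $D_n$, $I=\{\pm1,\dots,\pm n\}$, and $e_{-a}=-e_a$.
\item $u\leq v$ are elements of $W$, and $c=c(u,v)$.
\item $f$ is a generic dominant vector and $g=uf$. We write $f_a=(f,e_a)$ and $g_a=(g,e_a)$.
\end{itemize}
Thus $N(u)$ is the set of roots on which both $f$ and $g$ are positive.

\begin{definition}
Let $\prec$ be the transitive relation on $I$ generated by $x\prec y$ for $e_y-e_x\in N(u)$. We call $y\in I$ \emph{positive} if $-y\prec y$. We draw an arrow $y\to x$ if $x\neq\pm y$ and $e_y-e_x\in\At(u,v)$.
\end{definition}

If $x\prec y$, then $f_x<f_y$ and $g_x<g_y$, so $\prec$ is a strict partial order. The map $x\mapsto-x$ reverses this order and reverses all arrows.

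\begin{lemma}\label{lem:arrow}
Suppose $y\to x$. Then there is no $z$ with $x\prec z\prec y$, and $y$ and $-x$ are not both positive. In particular, the arrows form a graph without triangles.
\end{lemma}
\begin{proof}
Put $\ga=e_y-e_x$. If $x\prec z\prec y$, then $\ga$ is a sum of at least two elements of $N(u)$. If $y$ and $-x$ are positive, then $2e_y$ and $-2e_x$ are sums of elements of $N(u)$, and $\ga$ is their average. In both cases a root other than $\ga$ occurs, contrary to Proposition \ref{prop:extremal}. The vertices of a triangle would form a chain for $\prec$, so there is none.
\end{proof}

A subset $F\subset I$ is \emph{convex} if $w\prec z\prec w'$ with $w,w'\in F$ implies $z\in F$. We put $\Phi_F:=\Phi\cap\{e_z-e_{z'}\mid z,z'\in F\}$.

\begin{lemma}\label{lem:convex}
Suppose that $F\subset I$ satisfies one of the following conditions.
\begin{enumerate}
\item $F$ is convex and $F=-F$.
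\item $F=\{z\mid x\preceq z\preceq y\}$, where $x\prec y$, and $y$ and $-x$ are not both positive.
\end{enumerate}
Then there is a rational coweight $\varphi$ which is non-negative on $N(u)$ and satisfies $\Phi\cap\varphi^\perp=\Phi_F$. In case {\upshape(2)}, the sets $F$ and $-F$ are disjoint.
\end{lemma}
\begin{proof}
Consider case (2). If $w\preceq-w'$ for some $w,w'\in F$, then $x\preceq-x$, so $-x$ is positive. If $-w\preceq w'$ for some $w,w'\in F$, then likewise $y$ is positive. Hence these two situations do not both occur. In particular $F\cap(-F)=\varnothing$.

In both cases, partition $I$ into the blocks $F$, $-F$ and singletons. The relation induced by $\prec$ between distinct blocks has no cycle. Indeed, a cycle through at most one of $F$ and $-F$ is excluded by convexity, and a cycle through both is excluded by the previous paragraph.

So we can choose a generic rational function $\psi$ on $I$ which is constant on blocks and satisfies $\psi(z)<\psi(z')$ whenever $z\prec z'$ lie in distinct blocks. Define $\varphi$ by $(\varphi,e_z)=\psi(z)-\psi(-z)$. It is non-negative on $N(u)$. By genericity, $(\varphi,e_z)=(\varphi,e_{z'})$ holds exactly when $z$ and $z'$ lie in the same block.
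\end{proof}

For such a set $F$, Lemma \ref{lem:face} gives an interval $[u',v']$ in the Weyl group $W'$ of $\Phi_F$. The positive system $u'\Phi_F^+$ is the one defined by $g$. Hence, for a dominant weight $\om$ of $\Phi_F$, the weight $u'\om$ is the element of $W'\om$ on which $g$ is largest, or equivalently the one which is dominant for this positive system.

\subsection{Paths and cliques versus complexity}
We now prove the two estimates on which the upper bound rests.

\begin{proposition}\label{prop:paths}
Let $x\prec y$. Suppose that $x=-y$, or that $y$ and $-x$ are not both positive. Then there are at most $4c+4$ elements $z$ with $y\to z\to x$.
\end{proposition}
\begin{proof}
We may assume that there are more than four such elements. The set $F=\{z\mid x\preceq z\preceq y\}$ satisfies one of the conditions in Lemma \ref{lem:convex}. So we obtain an interval $[u',v']$ for $\Phi_F$ with $c(u',v')\leq c$.

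The root system $\Phi_F$ is of type C or D if $x=-y$, and of type A otherwise. The weights of its natural representation are the orthogonal projections $\bar e_z$ of the vectors $e_z$ ($z\in F$) to the span of $\Phi_F$. Since $y$ is the greatest and $x$ the least element of $F$, we have $u'\om=\bar e_y$ and $u'\om^*=-\bar e_x$ in the notation of Proposition \ref{prop:vector}.

Let $y\to z\to x$, and put $\be=e_y-e_z$ and $\ga=e_z-e_x$. Then $t_\be u'$ and $t_\ga u'$ lie in $[u',v']$, and
\[
t_\be u'\om=\bar e_z,\qquad t_\ga u'\om^*=-\bar e_z.
\]
Thus $\bar e_z\in\Pi(u',v')$, and Proposition \ref{prop:vector} gives the assertion.
\end{proof}

The case $x=-y$ is Proposition \ref{propD}(1), since then $z$ and $-z$ are both counted.

\begin{proposition}\label{prop:clique}
Let $k\geq4$, and suppose that $a_1,\dots,a_k\in I$ are distinct and satisfy $a_i\to-a_j$ for all $i\neq j$. Then $\Phi$ is of type D and $k\leq c+3$.
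\end{proposition}
\begin{proof}
The elements $a_i$ are pairwise incomparable. Indeed, $a_i\prec a_j$ would give $-a_l\prec a_i\prec a_j$ for a third index $l$, contrary to Lemma \ref{lem:arrow}.

\textbf{(Claim)}: \emph{No $a_i$ is positive.}

Suppose that $b=a_4$ is positive. For $i=1,2,3$ we have $a_i\not\prec b$, so $f_{a_i}>f_b$ or $g_{a_i}>g_b$. The roles of $f$ and $g$ in what follows are symmetric, so we may assume $f_{a_1},f_{a_2}>f_b$. Since $g_{a_1}+g_{a_2}>0$, we may also assume $g_{a_1}>0$.

In type C, we have $f_{a_1}>f_b>0$, so $2e_{a_1}\in N(u)$ and $a_1$ is positive. This contradicts Lemma \ref{lem:arrow} for the arrow $b\to-a_1$.

In type D, the vector $2e_b$ is not a root, so there is $z$ with $-b\prec z\prec b$. The same holds for $-z$, so we may assume $g_z\geq0$. We have $z\neq\pm a_1$ because $a_1\not\prec b$. Moreover $f_{a_1}>f_b>|f_z|$ and $g_{a_1}+g_z>0$. Hence $e_{a_1}+e_z\in N(u)$, and $-a_1\prec z\prec b$. This again contradicts Lemma \ref{lem:arrow}, and the claim is proved.

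In type C, the claim says that $f_{a_i}<0$ or $g_{a_i}<0$ for each $i$. But each of $f$ and $g$ is negative on at most one $e_{a_i}$, since both are positive on all $e_{a_i}+e_{a_j}$ with $i\neq j$. So $\Phi$ is of type D.

Put $F=\{\pm a_1,\dots,\pm a_k\}$. A relation $a_i\prec-a_j$ is impossible for $i\neq j$, because $-a_j\prec a_i$. It is impossible for $i=j$ as well, because it would give $-a_l\prec a_i\prec-a_i\prec a_l$ for $l\neq i$, contrary to the claim. Thus the only relations in $F$ are $-a_j\prec a_i$ with $i\neq j$, and $F$ is convex by Lemma \ref{lem:arrow}. By Lemmas \ref{lem:convex} and \ref{lem:face}, we obtain an interval $[u',v']$ for the root system $\Phi_F$ of type $D_k$, with $c(u',v')\leq c$.

Renumber so that $f_{a_1}<\dots<f_{a_k}$. The simple roots of $\Phi_F$ are then $e_{a_1}+e_{a_2}$ and the $e_{a_{i+1}}-e_{a_i}$. Put $\om=\frac12\sum_ie_{a_i}$. Since $g$ is positive on all $e_{a_i}+e_{a_j}$ with $i\neq j$, the weight $\om$ is dominant for $u'\Phi_F^+$, so $u'\om=\om$. For $\ga=e_{a_i}+e_{a_j}$ we have $t_\ga u'\in[u',v']$ and $t_\ga u'\om=\om-\ga$. Hence the graph $K(u',v')$ is complete, and Proposition \ref{prop:spin} gives $k\leq c+3$.
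\end{proof}

\subsection{Dense sets of atoms}\label{sec:dense}
For $S\subset\At(u,v)$ and $i\in[n]$, let $\deg_S(i)$ be the number of roots in $S$ whose $i$-th coordinate is non-zero. We put
\[
p(S):=\rank S+c.
\]
By Lemma \ref{lem:span}, we have $p(S)\leq\ell(v)-\ell(u)$.

\begin{proposition}\label{prop:dense}
Let $S\subset\At(u,v)$ and $p=p(S)$. Suppose that $p\geq700$, and that every $i\in[n]$ satisfies $\deg_S(i)=0$ or $\deg_S(i)>0.9\,p$. Then $\#S\leq\tau(p)$.
\end{proposition}
\begin{proof}
We may assume that $S$ is non-empty. Let $n'$ be the number of indices $i$ with $\deg_S(i)>0$. Let $\Gamma$ be the graph on the $2n'$ corresponding elements $\pm i$ of $I$, formed by the arrows $y\to x$ with $e_y-e_x\in S$. Each root of $S$ with two non-zero coordinates $i$ and $j$ contributes one arrow at each of $\pm i$ and $\pm j$. At most one of $\pm2e_i$ lies in $S$. Hence the minimal degree $\delta$ of $\Gamma$ satisfies $\delta>0.9\,p-1$.

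Join two indices if some root of $S$ involves both, and consider a connected component with $n_1$ indices. The corresponding part of $\Gamma$ has $2n_1$ vertices and no triangles, so $n_1\geq\delta$. The roots supported on this component have rank at least $n_1-1>0.9\,p-2$. Since $\rank S\leq p$, there is only one component. So $\delta\leq n'\leq\rank S+1=p-c+1$, and we obtain
\begin{equation}\label{eq:dense}
\delta>0.9\,p-1,\qquad n'\leq p+1,\qquad c<0.1\,p+2.
\end{equation}

\textbf{(Claim)}: \emph{There is no path $y\to z\to x$ in $\Gamma$.}

Consider such a path, and let $Z$ be the set of common neighbours of $x$ and $y$ in $\Gamma$. The neighbourhoods of $x$ and $y$ are both disjoint from that of $z$. Therefore \eqref{eq:dense} gives
\[
\#Z\geq3\delta-2n'>0.7\,p-5>4c+4.
\]
Since $x\prec y$, Lemma \ref{lem:arrow} shows that $y\to z'\to x$ for every $z'\in Z$. By Proposition \ref{prop:paths}, we conclude that
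\begin{equation}\label{eq:ends}
x\neq-y,\text{ and both $y$ and $-x$ are positive.}
\end{equation}
This conclusion holds for the ends of every directed path of length two in $\Gamma$.

By Lemma \ref{lem:arrow} and \eqref{eq:ends}, neither $z'$ nor $-z'$ is positive for $z'\in Z$. If both $z'$ and $-z'$ were in $Z$, we would have a path $y\to z'\to-y$, contrary to \eqref{eq:ends}. So $Z$ and $-Z$ are disjoint, and the number of vertices outside their union is
\[
2n'-2\#Z<0.6\,p+12<\delta.
\]
Hence $z$ has a neighbour $z''$ in $Z\cup(-Z)$, and neither $z''$ nor $-z''$ is positive. But then $y\to z\to z''$ or $z''\to z\to x$ is a path which violates \eqref{eq:ends}. This proves the claim.

By the claim, every vertex of $\Gamma$ is a source or a sink, and $a$ is a source if and only if $-a$ is a sink. Let $H$ be the graph on the $n'$ sources in which $a$ and $b$ are adjacent when $a\to-b$ in $\Gamma$. Its minimal degree is $\delta>2n'/3$, so it contains a clique of size four. By Proposition \ref{prop:clique}, the root system is of type D and $H$ has no clique of size $c+4$.

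In particular, $S$ consists exactly of the roots $e_a+e_b$ for the edges $\{a,b\}$ of $H$. As $H$ is connected and contains a triangle, we have $\rank S=n'$, that is, $n'=p-c$. Tur\'an's theorem now gives $\#S\leq t_{c+3}(p-c)\leq\tau(p)$.
\end{proof}

The general case is reduced to this one by deleting indices of small degree.

\begin{theorem}\label{thm:classical}
An interval of length $r$ in type C or D has at most $r^2$ atoms, and it has at most $\tau(r)$ atoms if $r\geq4000$.
\end{theorem}
\begin{proof}
The roots of $C_n$ in a subspace of dimension $d$ form a root system of rank at most $d$ with components of types A and C. So at most $d^2$ of them are positive. Since $D_n\subset C_n$, we get $\#S\leq p(S)^2\leq r^2$ for every $S\subset\At(u,v)$. This proves the first assertion.

Let $r\geq4000$, and start with $S=\At(u,v)$. As long as $p(S)\geq700$ and some $i$ satisfies $0<\deg_S(i)\leq0.9\,p(S)$, remove from $S$ all roots with non-zero $i$-th coordinate. Each step removes at most $0.9\,p(S)$ roots and lowers $p(S)$ by at least one. Hence the final set $S$, with $p=p(S)$, satisfies
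\[
\#\At(u,v)\leq\#S+0.9\sum_{j=p+1}^rj.
\]
If $p\geq700$, then $\#S\leq\tau(p)$ by Proposition \ref{prop:dense}, and the right hand side is at most $\tau(r)$ by Lemma \ref{lem:tau}(3). If $p<700$, the right hand side is at most
\[
p^2+0.45\,\bigl(r(r+1)-p^2\bigr)\leq0.45\,r(r+1)+269500,
\]
which is at most $\tau(r)$ by Lemma \ref{lem:tau}(2).
\end{proof}

\subsection{The Bj\"orner--Ekedahl function}
We can now treat arbitrary finite Coxeter groups.

\begin{theorem}\label{thm:main}
For $r\geq10^4$ we have $M(r)=\tau(r)$, and this value is attained in type D. In particular, $M(r)=\frac12r^2-\sqrt2\,r^{3/2}+O(r)$.
\end{theorem}
\begin{proof}
Write $\tau(r)=t_k(n)$ with $n=r+3-k$. By Lemma \ref{lem:tau}(2), we have $n^2/2\geq0.45\,r^2$. Hence $n\geq0.9\,r$ and $k\leq n$. So Proposition \ref{prop:lower} gives an interval of length $r$ in type $D_n$ with at least $\tau(r)$ atoms.

Conversely, take an interval of length $r$ with $m$ atoms in a finite Coxeter group. It is a product of intervals in irreducible groups. Let their positive lengths be $r_1\geq r_2\geq\cdots$, and let $m_1,m_2,\dots$ be their numbers of atoms. Then $r=\sum r_i$ and $m=\sum m_i$.

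A group of type A or B is a standard parabolic subgroup of a Weyl group of type C. So Theorem \ref{thm:classical} applies to every factor of classical type. Every other factor is dihedral or has at most $120$ reflections, so it satisfies $m_i\leq120$. Together with $\tau(r_i)\leq r_i^2/2$, this gives
\[
m_i\leq r_i\max(4000,\,r_i/2)\quad\text{for all }i,\qquad m_i\leq\tau(r_i)\quad\text{if }r_i\geq4000.
\]
If $r_1<5000$, then $m\leq4000\,r\leq0.45\,r(r+1)\leq\tau(r)$. If $r_1\geq5000$, then $m_i\leq0.9\,r_1r_i$ for all $i$, and Lemma \ref{lem:tau}(3) gives
\[
m\leq\tau(r_1)+0.9\,r_1(r-r_1)\leq\tau(r).
\]
The asymptotic formula is Lemma \ref{lem:tau}(1).
\end{proof}

\section{Bruhat covers in simply-laced Weyl groups}\label{sec:5}
In this section we prove Theorem \ref{thmB} and apply our results to Kazhdan--Lusztig polynomials. \emph{Let $\Phi$ be irreducible and simply-laced, of rank $n$ and Coxeter number $h$, with all roots of squared length $2$.}

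\subsection{Covers versus roots of odd height}
We call $S\subset\Phi^+$ \emph{sum-free} if there are no $\al,\be\in S$ with $\al+\be\in S$. In type A such a set is a graph without triangles, so the next result extends Mantel's theorem. The trace inequality in its proof is the usual Welch bound for a system of vectors.

\begin{proposition}\label{prop:mantel}
The largest size of a sum-free subset of $\Phi^+$ is the number of positive roots of odd height.
\end{proposition}
\begin{proof}
The positive roots of odd height form a sum-free set. Their number is $\sum_i\lceil m_i/2\rceil$, where $m_1,\dots,m_n$ are the exponents. This gives the values in the table of Theorem \ref{thmB}.

Let $S$ be sum-free with $m$ elements. In type $A_n$, Mantel's theorem gives $m\leq\lfloor(n+1)^2/4\rfloor$. In general, we have $\sum_{\be\in\Phi^+}(\al,\be)^2=2h$ for every $\al\in\Phi^+$. So exactly $2h-4$ positive roots other than $\al$ are not orthogonal to $\al$. They fall into $h-2$ pairs, each of which forms together with $\al$ the positive roots of a subsystem of type $A_2$. If $\al\in S$, then $S$ contains at most one root from each pair. Hence
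\[
\sum_{\be\in S}(\al,\be)^2\leq4+(h-2)\qquad(\al\in S).
\]
Consider the symmetric operator $A(x)=\sum_{\al\in S}(x,\al)\al$ on the span of $\Phi$. We have
\[
\frac{4m^2}n=\frac{(\tr A)^2}n\leq\tr(A^2)=\sum_{\al,\be\in S}(\al,\be)^2\leq m(h+2),
\]
and therefore $m\leq n(h+2)/4$. This bound equals $n^2/2$, $21$, $35$ and $64$ in types $D_n$, $E_6$, $E_7$ and $E_8$ respectively.

It remains to exclude $m=21$ in type $E_6$. In that case equality holds above, so $A$ is the scalar $7$. For a minuscule fundamental weight $\om$, we get
\[
\sum_{\al\in S}(\om,\al)^2=7(\om,\om)=28/3.
\]
This is impossible, since the left hand side is an integer.
\end{proof}

\begin{theorem}\label{thm:degree}
The number $D(W)=\max_{u\in W}\#\Cov(u)$ is the number of positive roots of odd height.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:extremal}, the set $\Cov(u)$ is sum-free. So Proposition \ref{prop:mantel} gives the upper bound.

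For the lower bound, Lemma \ref{lem:cone}(1) gives $D(W)\geq\#W_J\al$ for every simple root $\al$. The stabilizer of $\al$ in $W_J$ is generated by the simple reflections of $W_J$ not adjacent to $\al$. The following choices give the required values.
\[
\begin{array}{c|c|c}
\Phi&\text{type of }W_J&\#W_J\al\\ \hline
A_n&A_{i-1}\times A_{n-i},\ i=\lceil n/2\rceil&i(n+1-i)=\lfloor(n+1)^2/4\rfloor\\
D_n&A_{i-1}\times D_{n-i},\ i=\lfloor n/2\rfloor&2i(n-i)=\lfloor n^2/2\rfloor\\
E_6&A_5&\binom63=20\\[2pt]
E_7&A_6&\binom73=35\\[2pt]
E_8&D_7&2^6=64
\end{array}
\]
Here $D_2=A_1\times A_1$ and $D_3=A_3$.
\end{proof}

\subsection{Kazhdan--Lusztig polynomials}
Let $[q]P$ denote the coefficient of $q$ in a polynomial $P$. We use the following known facts.
\begin{itemize}
\item In a Weyl group, $[q]P_{u,v}\leq[q]P_{e,v}$ for $u\leq v$, see \cite[Corollary 3.7]{BM}.
\item In a Weyl group, $[q]P_{e,v}$ is the number of coatoms of $[e,v]$ minus the number of its atoms, see \cite[Theorem C]{BE}.
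\item In any Coxeter group, if $[u,v]$ has length $r\geq3$, then $[q]P_{u,v}$ is the number of coatoms of $[u,v]$ minus $d_{u,v}$. Here $-d_{u,v}$ is the coefficient of $q^{r-1}$ in the $R$-polynomial of $[u,v]$, see \cite{Pat}. The recursion for $R$-polynomials gives $0\leq d_{u,v}\leq r$.
\end{itemize}

\begin{corollary}\label{cor:KL}
The following hold.
\begin{enumerate}
\item The maximum of $[q]P_{u,v}$ for $u\leq v$ in $W$ is $D(W)-n$, that is, the number of positive roots of odd height at least $3$.
\item For $r\geq3$, the maximum of $[q]P_{u,v}$ over all intervals of length $r$ in all finite Coxeter groups lies between $M(r)-r$ and $M(r)$. Hence it is $\frac12r^2-\sqrt2\,r^{3/2}+O(r)$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) We may take $u=e$. If a simple reflection $s$ is not below $v$, then $[e,vs]$ is the product of $[e,v]$ and a chain with two elements. So passing from $v$ to $vs$ adds one atom and one coatom. We may therefore assume that $[e,v]$ has $n$ atoms, and then $[q]P_{e,v}\leq D(W)-n$. Equality holds when $v$ covers $D(W)$ elements. Such a $v$ exists by multiplication with $w_0$.

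(2) Multiplication by the longest element shows that $M(r)$ is also the maximal number of coatoms. Now use the third fact above and Theorem \ref{thm:main}.
\end{proof}

For example, the largest linear coefficients in types $D_n$, $E_6$, $E_7$ and $E_8$ are $\lfloor n^2/2\rfloor-n$, $14$, $28$ and $56$.

\begin{thebibliography}{BiBr}

\bibitem[AR]{AR} R. M. Adin, Y. Roichman, \emph{On degrees in the Hasse diagram of the strong Bruhat order}, S\'em. Lothar. Combin. 53 (2006), Art. B53g.

\bibitem[Akh]{Akh} E. Akhmedova, \emph{On Bruhat intervals of small lengths for Weyl groups}, arXiv:2110.00862.

\bibitem[BG]{BG} G. T. Barkley, C. Gaetz, \emph{Bounded Bruhat intervals and affine Coxeter groups}, arXiv:2606.16894.

\bibitem[BiBr]{BiBr} S. Billey, T. Braden, \emph{Lower bounds for Kazhdan--Lusztig polynomials from patterns}, Transform. Groups 8 (2003), 321--332.

\bibitem[BB]{BB} A. Bj\"orner, F. Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

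\bibitem[BE]{BE} A. Bj\"orner, T. Ekedahl, \emph{On the shape of Bruhat intervals}, Ann. of Math. (2) 170 (2009), 799--817. (Numbering as in arXiv:math/0508022.)

\bibitem[BM]{BM} T. Braden, R. MacPherson, \emph{From moment graphs to intersection cohomology}, Math. Ann. 321 (2001), 533--551.

\bibitem[Deo]{Deo} V. V. Deodhar, \emph{On some geometric aspects of Bruhat orderings. I. A finer decomposition of Bruhat cells}, Invent. Math. 79 (1985), 499--511.

\bibitem[Dy1]{Dy1} M. J. Dyer, \emph{On the ``Bruhat graph'' of a Coxeter system}, Compositio Math. 78 (1991), 185--191.

\bibitem[Dy2]{Dy2} M. J. Dyer, \emph{Bruhat intervals, polyhedral cones and Kazhdan--Lusztig--Stanley polynomials}, Math. Z. 215 (1994), 223--236.

\bibitem[Eno]{Eno} H. Enomoto, \emph{Bruhat inversions in Weyl groups and torsion-free classes over preprojective algebras}, arXiv preprint, 2020.

\bibitem[GH]{GH} Y. Gao, R. Hodges, \emph{Orbit structures and complexity in Schubert and Richardson varieties}, arXiv:2405.13774.

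\bibitem[HL]{HL} X. He, T. Lam, \emph{Projected Richardson varieties and affine Schubert varieties}, Ann. Inst. Fourier 65 (2015), 2385--2412.

\bibitem[Hul]{Hul} A. Hultman, \emph{Bruhat intervals of length 4 in Weyl groups}, J. Combin. Theory Ser. A 102 (2003), 163--178.

\bibitem[KLS]{KLS} A. Knutson, T. Lam, D. E. Speyer, \emph{Positroid varieties: juggling and geometry}, Compos. Math. 149 (2013), 1710--1752.

\bibitem[MR]{MR} B. R. Marsh, K. Rietsch, \emph{Parametrizations of flag varieties}, Represent. Theory 8 (2004), 212--242.

\bibitem[Pat]{Pat} L. Patimo, \emph{A combinatorial formula for the coefficient of $q$ in Kazhdan--Lusztig polynomials}, arXiv:1811.08184.

\bibitem[Ric]{Ric} R. W. Richardson, \emph{Intersections of double cosets in algebraic groups}, Indag. Math. (N.S.) 3 (1992), 69--77.

\bibitem[See]{See} T. Seeman, \emph{Maximal degree in the strong Bruhat order of $B_n$}, arXiv:math/0609281.

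\bibitem[Tsu]{Tsu} E. Tsukerman, \emph{The maximum difference between the number of atoms and number of coatoms of a Bruhat interval of the symmetric group}, Electron. J. Combin. 22 (2015), no. 1.

\bibitem[TW]{TW} E. Tsukerman, L. Williams, \emph{Bruhat interval polytopes}, Adv. Math. 285 (2015), 766--810.

\end{thebibliography}
\end{document}
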